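# Localization and Tunneling in Arbitrary Multi-Prong Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract**

A vertex joining $N$ identical prongs is known to become opaque as $N$ grows. We show that this does not depend on symmetry, and that no choice of prong potentials or lengths removes it. For any $n$ prong states and at any time, the $k$-th eigenvalue of the tunneling matrix is at most $4k/n$. This bound is optimal whenever $k$ divides $n$, and identical prongs are extremal for $k=1$. We also show that the bound states of every $N$-prong system with a regularly growing discrete spectrum are localized. Their mean inverse participation ratio over the prongs is at least $1/6$, and their mean entropy is at most $2$, whatever the value of $N$. No randomness or arithmetic condition on the lengths is needed. The same bounds hold for every real diagonal matrix with a real rank-one perturbation.

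## 1. Introduction

Gangopadhyaya, Pagnamenta and Sukhatme [1] solved the Schrödinger equation on $N$ identical prongs. Every second level is $(N-1)$-fold degenerate and is spanned by states that live on two prongs. A free wave is reflected at the vertex with probability $(N-2)^2/N^2$. In a two-level approximation, the probability of tunneling from one well into a given other well is at most $4/N^2$. These results use permutation symmetry, so one might hope to open the vertex by tuning the prongs.

Multi-prong systems are now called star graphs, and the known localization results concern special families. Berkolaiko, Keating and Winn [2], building on [3], disproved quantum ergodicity for free prongs with nearly equal, rationally independent lengths. For free prongs with rationally independent lengths, Kameni and Schubert [4] computed a weighted mean entropy. With the two directions on each prong combined, it tends to $1.269\ldots$ as $N\to\infty$. Multifractal limits of eigenfunctions are studied in [5]. For the related diagonal-plus-rank-one matrices, localization has been analyzed with random diagonal entries [6, 7], and average participation ratios between one and three were observed in the families of [8].

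We know of no earlier bounds of the following kind that hold for arbitrary prongs.

* **Tunneling.** The $k$-th eigenvalue of the tunneling matrix of $n$ prong states is at most $4k/n$ at all times, and this is sharp (Theorem 3). In particular, no potential makes every pair of $N$ wells exceed the value $4/N^2$ of [1] at the same time.
* **Bound states.** The mean inverse participation ratio is at least $1/6$ and the mean entropy is at most $2$ (Theorems 1 and 2). We do not claim that these two constants are optimal. For matrices they cannot be improved beyond $1/3$ and about $1.58$.

The eigenvalue bounds are quantum analogues of the Hersch–Payne–Schiffer inequality for Steklov eigenvalues, which is likewise saturated by splitting a system into $k$ equal parts [9]. The idea of selecting a Blaschke product by a topological argument is taken from the theory of $n$-widths [10].

Sec. 2 sets up the problem and proves two lemmas. Sec. 3 treats finitely many levels, and Sec. 4 carries the result over to the Schrödinger equation. Scattering is discussed briefly in Sec. 5, and tunneling in Sec. 6.

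## 2. Multi-Prong Potentials and Phase Functions

Prong $i$ is the interval $0\le x<l_i$, with $l_i\le\infty$. It carries a real potential $V_i$ that is bounded below and integrable on bounded intervals. A finite prong ends with a Dirichlet or Neumann condition. The Hamiltonian $H$ acts as $-d^2/dx^2+V_i$, with
$$\psi_1(0)=\cdots=\psi_N(0)\equiv\psi(0),\qquad \sum_i\psi_i'(0)=\gamma\,\psi(0).$$
Here $\gamma$ is real. The case considered in [1] is $\gamma=0$.

Let $H_0$ be the decoupled Hamiltonian, with $\psi_i(0)=0$ on every prong. Its real normalized eigenfunctions $u_a$, each supported on one prong, will be called *prong states*. Their energies are $d_a$.

A *phase function of degree $r$* is a rational function of degree $r$ with modulus one on the real axis. Up to a constant phase, it is a product of $r$ factors $(x-w)/(x-\bar w)$ with $w$ non-real. We write $\|\cdot\|_2$ for the Hilbert–Schmidt norm.

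**Lemma 1:** The resolvents of $H$ and $H_0$ differ by rank at most one. For a phase function $\Phi$ of degree $r$,
$$\operatorname{rank}\,[\Phi(H)-\Phi(H_0)]\le r,\qquad \|\Phi(H)-\Phi(H_0)\|_2^2\le 4r. \tag{1}$$
This remains true if the same bounded self-adjoint operator is added to $H$ and $H_0$.

**Proof:** The two operators agree on those functions in the domain of $H$ that have $\psi(0)=0$. This subspace has codimension one in that domain, so the resolvents agree on a subspace of codimension one. Each factor of $\Phi$ is a constant plus a multiple of a resolvent, and telescoping the product gives the rank bound. A difference of two unitaries has norm at most $2$, which gives the second bound. ∎

Eq. (1) holds in the same way for two Hermitian matrices that differ by rank one. The next lemma supplies trial vectors to use with it.

**Lemma 2:** Let $x_1,\dots,x_m$ be distinct real numbers, and let $\mathcal V\subset\mathbb C^m$ be a subspace of codimension $k$. There exist $f\in\mathcal V$, a set $Z$ of $s\le k$ indices, and a phase function $\Phi$ of degree at most $k-s$ such that
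$$f_a=\Phi(x_a)\quad(a\notin Z),\qquad |f_a|\le1\quad(a\in Z).$$

**Proof:** Write $\mathcal V=\ker\Lambda$ with $\Lambda:\mathbb C^m\to\mathbb C^k$. The complex polynomials $p$ of degree at most $k$ with unit coefficient vector form a sphere $S^{2k+1}$. For $\epsilon>0$ put
$$f^\epsilon_a(p)=\frac{p(x_a)^2}{|p(x_a)|^2+\epsilon}.$$
Then $\Lambda f^\epsilon(e^{i\varphi}p)=e^{2i\varphi}\Lambda f^\epsilon(p)$. Thus $\Lambda f^\epsilon$ is a continuous section of the bundle $\mathcal O(2)^{\oplus k}$ over $\mathbb{CP}^k$. The Euler number of this bundle is $2^k\ne0$, so the section vanishes at some $p_\epsilon$.

Along a sequence $\epsilon\to0$ we have $p_\epsilon\to p\neq0$ and $f^\epsilon(p_\epsilon)\to f\in\mathcal V$, with all $|f_a|\le1$. Take $Z=\{a:p(x_a)=0\}$ and $\Phi=p/p^*$, where $p^*$ has the conjugate coefficients. The $s$ real zeros cancel in this quotient, so its degree is at most $k-s$. For $a\notin Z$ the limit $f_a$ equals $\Phi(x_a)$. ∎

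## 3. Bound States: Finitely Many Levels

We first consider the matrix
$$M=D-cc^T,\qquad D=\operatorname{diag}(d_1,\dots,d_n),\qquad c\in\mathbb R^n,$$
which describes $n$ prong states coupled through one vertex. The opposite sign of the coupling is covered by $D\to-D$. Given a real orthonormal eigenbasis of $M$, let $Q_{aj}$ be the square of the $a$-th component of the $j$-th vector. All rows and columns of $Q$ sum to one.

**Theorem 1:** For all real $D$ and $c$, the matrix $M$ has an orthonormal eigenbasis with the following properties.

(a) For every set $J$ of $m\geq1$ basis vectors,
$$\sum_{j\in J}\sum_aQ_{aj}^2\ \ge\ \frac{(m+1)(m+2)}{6n}. \tag{2}$$

(b) The total entropy obeys
$$-\sum_{a,j}Q_{aj}\ln Q_{aj}\ \le\ 2(n-1). \tag{3}$$

If the spectrum of $M$ is simple, $Q$ is unique and no choice is involved.

**Proof:** Both inequalities survive limits, and the orthogonal group is compact. We may therefore assume that the $d_a$ are distinct and all $c_a\ne0$. The eigenvalues $\lambda_j$ of $M$ then strictly interlace the $d_a$.

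*Part (a).* Let $Q_J$ be the $n\times m$ submatrix with columns in $J$, and let $\sigma_0\ge\sigma_1\ge\cdots$ be its singular values. Fix $k<m/2$. Apply Lemma 2 to the points $\lambda_j$, $j\in J$, with $\mathcal V$ orthogonal to the first $k$ right singular vectors. Put $g_a=\Phi(d_a)$. By Eq. (1),
$$\sum_{a,j}Q_{aj}\,|g_a-\Phi(\lambda_j)|^2\le4(k-s).$$
Keeping only the $m-s$ columns in $J\setminus Z$ gives
$$\operatorname{Re}\sum_{j\in J\setminus Z}\sum_a\bar g_aQ_{aj}f_j\ \ge\ (m-s)-2(k-s).$$
Each column in $Z$ contributes at least $-1$ to the corresponding sum over all of $J$. Hence $\operatorname{Re}\langle g,Q_Jf\rangle\ge m-2k$. Since $f\in\mathcal V$, $\|f\|^2\le m$ and $\|g\|^2=n$, we obtain
$$\sigma_k\ge\frac{m-2k}{\sqrt{mn}}.$$
The left side of Eq. (2) is $\sum_k\sigma_k^2$, and $\sum_{0\le k<m/2}(m-2k)^2=m(m+1)(m+2)/6$. This proves (a).

*Part (b).* We express the entropy as an integral over the half-plane $z=x+iy$, $y>0$. Define
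$$F(z)=1-\sum_a\frac{c_a^2}{d_a-z}=\prod_j\frac{\lambda_j-z}{d_j-z},\qquad K(z)=\sum_a\frac{c_a^2}{|d_a-z|^2}=-\frac{\operatorname{Im}F}{y}.$$
The resolvent difference is
$$\Delta(z)=(M-z)^{-1}-(D-z)^{-1}=\frac{\xi\xi^T}{F},\qquad \xi=(D-z)^{-1}c.$$
Therefore
$$h(z)\equiv\|\Delta\|_2^2-|\operatorname{tr}\Delta|^2=\frac{K^2-|F'|^2}{|F|^2}\ge0 .$$

Because $\operatorname{Im}F$ is harmonic,
$$\nabla^2\ln K=\frac1{y^2}-\frac{|F'|^2}{(\operatorname{Im}F)^2}=\frac{K^2-|F'|^2}{(\operatorname{Im}F)^2}.$$
It follows that $h\le\nabla^2\ln K$. In the half-plane we have $\nabla^2\ln K=\nabla^2\ln q$, where
$$q=\sum_ac_a^2\prod_{b\ne a}|d_b-z|^2 .$$
This polynomial in $x,y$ is positive on the whole plane, is even in $y$, and has leading term $\|c\|^2|z|^{2n-2}$. The divergence theorem on a large half-disc then gives the classical Gauss–Bonnet value
$$\int_{y>0}h\,dx\,dy\ \le\ \int_{y>0}\nabla^2\ln q\,dx\,dy=2\pi(n-1). \tag{4}$$

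It remains to evaluate the left side. For real $\alpha,\beta$, a contour integration in $x$ followed by integration in $y$ gives
$$\ell(\alpha,\beta)\equiv\frac1\pi\int_{y>\epsilon}\Big|\frac1{\alpha-z}-\frac1{\beta-z}\Big|^2dx\,dy=\ln\Big(1+\frac{(\alpha-\beta)^2}{4\epsilon^2}\Big).$$
Expand $\|\Delta\|_2^2$ in the two eigenbases, and write $|\operatorname{tr}\Delta|^2$ in terms of pairwise differences. This yields
$$\frac1\pi\int_{y>\epsilon}h=\sum_{a,j}(Q_{aj}-1)\,\ell(d_a,\lambda_j)+\sum_{a<b}\ell(d_a,d_b)+\sum_{j<j'}\ell(\lambda_j,\lambda_{j'}).$$
The coefficients add up to $n-n^2+n(n-1)=0$, so the terms in $\ln\epsilon$ cancel. Let $C_{aj}=1/(d_a-\lambda_j)$. By Cauchy's determinant formula, the limit $\epsilon\to0$ is
$$\frac1\pi\int_{y>0}h=\sum_{a,j}Q_{aj}\ln(d_a-\lambda_j)^2+\ln(\det C)^2. \tag{5}$$

The orthogonal matrix of eigenvectors has entries $c_aC_{aj}\eta_j$, where $\eta_j$ is a normalization constant. Its determinant is $\pm1$, so
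$$\ln(\det C)^2=-\sum_a\ln c_a^2-\sum_j\ln\eta_j^2=-\sum_{a,j}Q_{aj}\ln(c_a^2\eta_j^2).$$
The right side of Eq. (5) is thus exactly $-\sum Q_{aj}\ln Q_{aj}$, and Eq. (4) proves (b). ∎

For $m=1$, Eq. (2) is an equality for the symmetric ground state of $n$ identical levels.

As a second example, take
$$d_a=-\cot\frac{\pi(a-1/4)}n,\qquad\lambda_j=-\cot\frac{\pi(j-3/4)}n .$$
These points interlace, so the residues of $F$ define a real vector $c$. The matrix $Q$ is a rescaling of the rows and columns of
$$\frac1{n^2\sin^2[\pi(a-j+1/2)/n]}.$$
This matrix is already doubly stochastic, and such a rescaling of a positive matrix is unique [11], so it equals $Q$. As $n\to\infty$, the entries of a column tend to $1/[\pi^2(r+\frac12)^2]$, $r\in\mathbb Z$. Their squares sum to $1/3$, and their entropy is
$$2\ln\frac\pi2+\frac{16}{\pi^2}\sum_{r=1,3,5,\dots}\frac{\ln r}{r^2}\approx1.58 .$$
This gives the limits on improvement quoted in Sec. 1.

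## 4. Bound States: Arbitrary Prongs

Suppose now that every prong has a discrete spectrum. Order the prong energies as $d_1\le d_2\le\cdots$, and let $n(E)$ count those not exceeding $E$. We assume that
$$\lim_{\delta\to0}\ \liminf_{E\to\infty}\frac{n((1-\delta)E)}{n(E)}=1. \tag{6}$$
By Weyl's law, this holds for all finite prongs and for power-law confinement, including the harmonic prongs of [1].

Let $\psi_j$ be orthonormal eigenfunctions of $H$, with energies $\lambda_1\le\lambda_2\le\cdots$. Let $w_{ij}$ be the probability that $\psi_j$ assigns to prong $i$. The inverse participation ratio and the entropy of $\psi_j$ are
$$I_j=\sum_iw_{ij}^2,\qquad S_j=-\sum_iw_{ij}\ln w_{ij}.$$
A state spread evenly over the prongs has $I_j=1/N$ and $S_j=\ln N$.

**Theorem 2:** Assume Eq. (6), and put $n=n(E)$. For each $E$, the first $n$ eigenfunctions can be chosen so that, as $E\to\infty$,
$$\sum_{j\in J}I_j\ \ge\ \frac{|J|^2}{6n}-o(n),\qquad\sum_{j\le n}S_j\ \le\ 2n+o(n),$$
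uniformly in $J\subset\{1,\dots,n\}$. In particular, the mean of $I_j$ is at least $1/6-o(1)$. For every $\eta>0$, the fraction of states with $I_j\le\eta$ is at most $6\eta+o(1)$.

The choice matters only at degenerate levels. It cannot be avoided there, since the degenerate levels of identical prongs also have evenly spread Fourier bases.

**Proof:** We construct a matrix $M$ with exactly the energies $\lambda_1,\dots,\lambda_n$ and compare the eigenvectors.

*Step 1: the eigenvalue condition.* Add a constant so that $H\ge1$. The quadratic form of $H_0$ is a restriction of that of $H$. Together with Lemma 1, this gives
$$H^{-1}=H_0^{-1}+|v\rangle\langle v|,\qquad\lambda_j\le d_j\le\lambda_{j+1},$$
with $v$ real. Each $v_a=\langle u_a,v\rangle$ is nonzero. Otherwise $u_a$ would lie in the domain of $H$, which is impossible because $u_a(0)=0$ and $u_a'(0)\ne0$.

The rank-one determinant formula reads
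$$F(z)\equiv1+\sum_a\frac{v_a^2}{1/d_a-1/z}=\prod_m\frac{1-z/\lambda_m}{1-z/d_m}.$$
It follows from the finite-dimensional formula by compressing to more and more prong states, since interlacing makes the tails of the products uniformly small. With $c_a=d_av_a$, the $a$-th term of the sum has residue $c_a^2$, and $F'(z)=-\sum_ac_a^2/(d_a-z)^2$.

Put $p_{aj}=\langle u_a,\psi_j\rangle^2$. There are two kinds of eigenfunction.

* If $\lambda_j$ is not a prong energy, then $F(\lambda_j)=0$ and $p_{aj}=c_a^2/[(d_a-\lambda_j)^2|F'(\lambda_j)|]$.
* If $\lambda_j$ is a prong energy, its eigenspace consists of the combinations of prong states at that energy whose coefficients are orthogonal to $(c_a)$.

*Step 2: the matrix.* We may take $E=d_n<d_{n+1}$. The function $F$ has a zero between these two poles, so $\lambda_{n+1}>E$. Factor
$$F=F_nG,\qquad F_n(z)=\prod_{j\le n}\frac{\lambda_j-z}{d_j-z}.$$
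Then $G>0$ on $(-\infty,E]$. For $x<E$, interlacing gives
$$|(\ln G)'(x)|=\sum_{m>n}\Big(\frac1{\lambda_m-x}-\frac1{d_m-x}\Big)\le\frac1{E-x}. \tag{7}$$

Comparing residues shows that $F_n=1-\sum_{a\le n}\tilde c_a^2/(d_a-z)$, where $\tilde c_a=c_a/\sqrt{G(d_a)}$. Hence $M=D-\tilde c\tilde c^T$ has the eigenvalues $\lambda_1,\dots,\lambda_n$. Its eigenspaces of the second kind coincide with those of $H$. In these spaces we take the $\psi_j$ to be the vectors provided by Theorem 1.

For the first kind, $F'(\lambda_j)=F_n'(\lambda_j)G(\lambda_j)$. In both cases, therefore,
$$Q_{aj}=p_{aj}\,\frac{G(\lambda_j)}{G(d_a)}\qquad(a,j\le n). \tag{8}$$
We set $Q_{aj}=0$ for $a>n$.

*Step 3: comparison.* Fix $0<\delta<1/2$. Eq. (1) with $\Phi(x)=(x-iE)/(x+iE)$ gives
$$\sum_{j\le n}\sum_ap_{aj}\,\frac{E^2(d_a-\lambda_j)^2}{(d_a^2+E^2)(\lambda_j^2+E^2)}\le1 .$$
If $|d_a-\lambda_j|\ge\delta^2E$, then $d_a\le2\delta^{-2}|d_a-\lambda_j|$, and the fraction is at least $\delta^4/10$. Such pairs thus carry a total weight of at most $10\delta^{-4}$.

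Consider the remaining pairs with $\lambda_j\le(1-2\delta)E$. Both energies lie below $(1-\delta)E$, so Eqs. (7) and (8) give $Q_{aj}\ge(1-\delta)p_{aj}$. At least $n((1-2\delta)E)$ eigenvalues satisfy $\lambda_j\le(1-2\delta)E$. Consequently
$$\sum_{j\le n}\sum_a\min(p_{aj},Q_{aj})\ \ge\ (1-\delta)\big[n((1-2\delta)E)-10\delta^{-4}\big].$$
The columns of $p$ and $Q$ sum to one. Letting $E\to\infty$ and then $\delta\to0$, Eq. (6) yields
$$\sum_{j\le n}\sum_a|p_{aj}-Q_{aj}|=o(n). \tag{9}$$

*Step 4: conclusion.* The weight $w_{ij}$ is the sum of $p_{aj}$ over the states of prong $i$. By Eqs. (2) and (9),
$$\sum_{j\in J}I_j\ \ge\ \sum_{j\in J}\sum_{a\le n}p_{aj}^2\ \ge\ \frac{|J|^2}{6n}-o(n). \tag{10}$$
The choice $J=\{j:I_j\le\eta\}$ gives the stated bound on the fraction.

Grouping a column of $Q$ by prongs can only lower its entropy. The entropy of $N$ probabilities is bounded and uniformly continuous, so Eqs. (3) and (9) give $\sum_jS_j\le2n+o(n)$. ∎

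As an application, consider finite prongs with relative lengths $\rho_i=l_i/\sum_{i'}l_{i'}$. The rows of $Q$ sum to one, so Eq. (9) and Weyl's law show that the mean of $w_{ij}$ over $j$ tends to $\rho_i$. Thus
$$\frac1n\sum_{j\le n}\sum_i(w_{ij}-\rho_i)^2\ \ge\ \frac16-\max_i\rho_i-o(1).$$
The inner sum is the average of $[\sum_i\varepsilon_i(w_{ij}-\rho_i)]^2$ over all signs $\varepsilon_i=\pm1$. Hence, for some observable equal to $\pm1$ on each prong, the upper limit of the quantum variance is at least $1/6-\max_i\rho_i$. The failure of quantum ergodicity found in [2] therefore extends to every family of stars with $\max_i\rho_i\to0$, with arbitrary potentials.

## 5. Scattering with Arbitrary Prongs

At a fixed energy, the extremal role of identical prongs follows from an elementary Breit–Wigner type formula. We include it for comparison and claim no novelty for it.

Take infinite prongs with integrable potentials, and let $E=k^2>0$. Let $g_i\sim e^{ikx}$ be the outgoing solution on prong $i$, and put $m_i=g_i'(0)/g_i(0)$. The Wronskian of $g_i$ and $\bar g_i$ gives $\operatorname{Im}m_i=k/|g_i(0)|^2$.

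For incidence along prong $i$, write $\psi_i=\bar g_i+rg_i$ and $\psi_j=t_jg_j$ for $j\ne i$. The vertex conditions give $(\sum_lm_l-\gamma)\psi(0)=2ik/g_i(0)$, so
$$|t_j|^2=\frac{4\operatorname{Im}m_i\operatorname{Im}m_j}{|\sum_lm_l-\gamma|^2}\le4\beta_i\beta_j,\qquad\beta_i=\frac{\operatorname{Im}m_i}{\sum_l\operatorname{Im}m_l}.$$
The reflection coefficient of prong $i$ therefore satisfies $\mathcal R_i\ge(1-2\beta_i)^2$. By convexity,
$$\frac1N\sum_i\mathcal R_i\ \ge\ \frac{(N-2)^2}{N^2}.$$
The free value found in [1] is thus the least possible mean backscattering.

## 6. Tunneling with Arbitrary Prongs

The argument of Sec. 5 does not control tunneling, because different wells can be in resonance at different energies.

Choose any $n$ orthonormal prong states $u_1,\dots,u_n$, for example the ground state of each prong. No assumption is made on the rest of the spectrum. The exact transition probabilities are
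$$P_{ab}(t)=|\langle u_b,e^{-iHt}u_a\rangle|^2 .$$
They are symmetric because $H$ is real, and their row sums are at most one. Define the *tunneling matrix* $L(t)$ by
$$L_{ab}=-P_{ab}\quad(a\ne b),\qquad L_{aa}=\sum_{b\ne a}P_{ab}.$$
Its eigenvalues are $0=\nu_0\le\nu_1\le\cdots\le\nu_{n-1}\le2$.

If no probability leaks to other states, an incoherent mixture with occupations $\rho$ has occupations $(1-L)\rho$ at time $t$. Complete mixing would mean $\nu_k=1$ for all $k\ge1$.

**Theorem 3:** For every multi-prong potential, every choice of $n$ prong states and every time $t$,
$$\nu_k(t)\le\frac{4k}n\qquad(k=1,\dots,n-1). \tag{11}$$
If $k$ divides $n$, the bound cannot be lowered, even for $\gamma=0$ and one state on each of $N=n$ prongs.

**Proof:** Put $\kappa=4k/n$. We may assume $\kappa\le2$. We may also assume that the energies $d_1,\dots,d_n$ are distinct. To see this, add $\sum_a\epsilon_a|u_a\rangle\langle u_a|$ to both $H$ and $H_0$. Lemma 1 still applies, and $P_{ab}(t)$ is continuous in the $\epsilon_a$.

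Apply Lemma 2 to the points $d_a$, with $\mathcal V$ orthogonal to the eigenvectors belonging to $\nu_0,\dots,\nu_{k-1}$. Then $f\ne0$, because $s\le k<n$.

Put $W=e^{-iHt}$. Since $\Phi(H)$ commutes with $W$,
$$[\Phi(H_0),W]=[\Phi(H_0)-\Phi(H),\,W].$$
The right side has rank at most $2(k-s)$. The left side is a difference of two unitaries and has norm at most $2$. The squared Hilbert–Schmidt norm is therefore at most $8(k-s)$. Keeping only the matrix elements between the chosen states, we get
$$\frac12\sum_{a,b}P_{ab}\,|\Phi(d_a)-\Phi(d_b)|^2\le4(k-s).$$

The pairs containing a given index $a\in Z$ contribute at most $(1+|f_a|)^2$ to $\langle f,Lf\rangle=\frac12\sum P_{ab}|f_a-f_b|^2$. Also $\|f\|^2=n-\sum_{a\in Z}(1-|f_a|^2)$. Hence
$$\langle f,Lf\rangle-\kappa\|f\|^2\ \le\ -4s+\sum_{a\in Z}\Big[(1+|f_a|)^2+\kappa\,(1-|f_a|^2)\Big].$$
Since $\kappa\le2$, each bracket is at most $4-(1-|f_a|)^2\le4$. The right side is thus non-positive. As $f\in\mathcal V$, this proves Eq. (11).

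For sharpness, let $N=n=km$ with $m\ge2$. Take $k$ groups of $m$ free prongs with Dirichlet ends. In group $g=1,\dots,k$, the length $l_g$ is fixed by
$$l_g^{-3}=q_g\equiv2k+2g-1 .$$
Let the $u_a$ be the prong ground states. Their energy in group $g$ is $d_g=\pi^2/l_g^2$. No other group has a prong state at this energy, because the lengths are distinct and their ratios are below $2$.

Within group $g$, the combinations of the $u_a$ with zero coefficient sum are exact eigenfunctions of $H$ at energy $d_g$, as in [1]. Call the normalized symmetric combination $\chi_g$. Energies of $H$ that are not prong energies solve
$$m\sum_g\sqrt E\,\cot(\sqrt E\,l_g)=-\gamma .$$
Near $d_g$, the left side is $2\pi^2mq_g/(E-d_g)+O(1)$. As $\gamma\to+\infty$ there is therefore an eigenvalue
$$E_g=d_g-\frac{2\pi^2mq_g}\gamma+O(\gamma^{-2}).$$
Its eigenfunction is proportional to $\sin[\sqrt{E_g}(l_i-x)]/\sin(\sqrt{E_g}\,l_i)$ on prong $i$. After normalization it converges to $\chi_g$, up to sign.

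At $t=\gamma/(2\pi m)$, the phase $(d_g-E_g)t$ tends to the odd multiple $\pi q_g$ for every $g$. For $a\ne b$ in group $g$,
$$P_{ab}=\frac1{m^2}\big|\langle\chi_g,W\chi_g\rangle-e^{-id_gt}\big|^2\to\frac4{m^2}.$$
Between different groups, $P_{ab}\to0$. The limiting matrix $L$ has the eigenvalue $0$ exactly $k$ times, and all its other eigenvalues equal $4/m=4k/n$.

Finally, for fixed $\gamma$, replace the vertex term by a barrier of height $\gamma/(N\epsilon)$ on the interval $[0,\epsilon]$ of each prong. As $\epsilon\to0$, both $H$ and $H_0$ converge in the norm resolvent sense (compare [12]), so the $P_{ab}(t)$ converge. The bound is therefore also approached with no $\delta$-function at the vertex. ∎

The case $k=1$ has a direct meaning. Since $\nu_1\ge n\min_{a\ne b}P_{ab}$, any system of $N$ wells obeys, at every time,
$$\min_{a\ne b}P_{ab}(t)\le\frac4{N^2}.$$
The value obtained in [1] for identical wells is thus the optimum over all multi-prong potentials.

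In particular, for $N\ge5$ there is no time at which all the $P_{ab}$ equal $1/N$. This was known for the quantum walk on the complete graph [13]. Our proof uses only Eq. (1), so it also covers every matrix $D\pm cc^T$.

Long-time averages are controlled by Sec. 4. The time average $\overline{P_{aa}}$ equals $\sum_\lambda\|\Pi_\lambda u_a\|^4$, where $\Pi_\lambda$ are the spectral projections of $H$. This is at least $\sum_jp_{aj}^2$ for any choice of eigenfunctions. Under the hypotheses of Theorem 2, Eq. (10) gives
$$\liminf_{E\to\infty}\ \frac1{n(E)}\sum_{d_a\le E}\overline{P_{aa}}\ \ge\ \frac16 .$$
Averaged over prong states, a particle spends at least one sixth of its time in its initial state, however many prongs there are and whatever potentials they carry.
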